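\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\tP}{\tilde{\mathbf{P}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Rmk}[Theo]{Remark}

\begin{document}
\title{A first moment proof of the limit law for the all-time maximum of conditioned branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider branching Brownian motion with critical drift and absorption at the origin, conditioned to be alive at a large time $t$. Maillard and Schweinsberg found the joint limit law of the highest position ever reached and of the time, of order $t^{5/6}$, at which it is reached. We give a short proof of their theorem by computing first moments below piecewise constant barriers. The proof uses no excursion theory and no approximation of the conditioned process, and it needs the survival probability only up to a constant factor.

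Keywords: branching Brownian motion, absorption, all-time maximum, many-to-one lemma

MSC 2020 classification: 60J80, 60J65, 60F05
\end{abstract}

\section{Introduction}

We study the following model of branching Brownian motion with absorption, which goes back to Kesten \cite{kesten}. Under $\P_x$, the process starts from one particle at $x>0$. Particles perform independent Brownian motions with drift $-1$ and are removed when they hit $0$. At rate $\beta$, each particle is replaced by $k$ children with probability $p_k$, independently of everything else. The law $(p_k)_{k\ge0}$ has mean $m+1>1$ and finite variance, and $\beta=1/(2m)$. The drift is then critical, and the extinction time $\zeta$ is almost surely finite \cite{kesten}.

Write
\[
q(z,t)=\P_z(\zeta>t),\qquad L_t=ct^{1/3},\qquad c=(3\pi^2/2)^{1/3}.
\]
The order of magnitude of $q$ is known. There are constants $A,C_0\ge1$ such that
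\begin{equation}\label{surv}
C_0^{-1}\le \frac{q(z,t)}{L_t\sin(\pi z/L_t)\,e^{z-L_t}}\le C_0\qquad\text{whenever }0<z\le L_t-A .
\end{equation}
For binary branching this is Theorem 1 of Berestycki, Berestycki and Schweinsberg \cite{bbs14}. For the offspring laws considered here it is recorded as (1.4) in \cite{ms22}, and it also follows from part 2 of Theorem 1.1 there. Since $q\le1$ and $L_t\sin(\pi z/L_t)\ge2\min(z,L_t-z)$, it implies that for some constant $C$,
\begin{align}
q(z,t)&\le CL_t\,e^{z-L_t} &&\text{for } z>0,\ t\ge1,\label{up}\\
q(z,t)&\ge C^{-1}\min(z,1)\,e^{z-L_t} &&\text{for } 0<z\le L_t-A.\label{low}
\end{align}

Let us fix some notation. The set of particles alive at time $s$ is $N(s)$. For $u\in N(s)$, the path followed by $u$ and its ancestors is $X_u=(X_u(r))_{r\le s}$. We put $M(s)=\max_{u\in N(s)}X_u(s)$, with $\max\emptyset=-\infty$. Limits are taken as $t\to\infty$ unless we say otherwise, and $\Rightarrow$ is convergence in law. The constant $C$ may change from line to line. It may depend on parameters that have been fixed, but never on $t$ or on the position of a particle.

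\subsection{Main Result}

Our aim is a simple proof of the following result, which is Theorem 1 of Maillard and Schweinsberg \cite{ms23}.

\begin{Theo}\label{main}
Let $\mathfrak M=\max_{s\ge0}M(s)$, and let $\mathfrak m$ be a time at which this maximum is attained. Let $x=x(t)>0$ satisfy $(L_t-x)/t^{1/6}\to\infty$. Then, under $\P_x(\,\cdot\mid\zeta>t)$,
\[
\left(\frac{L_t-\mathfrak M}{t^{1/6}},\frac{\mathfrak m}{t^{5/6}}\right)\Rightarrow\big(c^{1/2}R,\;3c^{-1/2}UR\big),
\]
where $R$ has density $2re^{-r^2}$ on $(0,\infty)$, and $U$ is uniform on $[0,1]$ and independent of $R$.
\end{Theo}

\begin{Rmk}\label{scales}
Put $L=L_t$, $h=\sqrt L=c^{1/2}t^{1/6}$ and $T=3t/h=3c^{-1/2}t^{5/6}$. The theorem says that
\[
Y_t:=\Big(\frac{L-\mathfrak M}{h},\frac{\mathfrak m}{T}\Big)
\]
converges in law to $(R,UR)$, which has density $2e^{-r^2}$ on $V=\{(r,w):0<w<r\}$. These scales satisfy, uniformly for bounded $w$,
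\begin{equation}\label{scale}
\frac{\pi^2T}{2L^2}=h,\qquad L_{t-wT}=L\Big(1-\frac{3w}{h}\Big)^{1/3}=L-wh+O(1).
\end{equation}
\end{Rmk}

From now on, $x$ is as in Theorem \ref{main}, so that $(L-x)/h\to\infty$. The theorem is proved in section \ref{maxsec}.

\subsection{Related work and comments}

Kesten \cite{kesten} estimated $q(z,t)$ for fixed $z$ up to a factor $e^{O((\log t)^2)}$. The bounds \eqref{surv} came next. The exact asymptotics and Yaglom-type limit theorems were then obtained in \cite{ms22}, through convergence to a continuous-state branching process.

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{ms23}. It has three stages. First, the conditioned process is approximated in total variation by a process whose spine is a rescaled and time-changed Brownian taboo process. This stage uses the exact survival asymptotics and two conditional limit theorems from \cite{ms22}. Second, the maximum of the spine is found from Lambert's excursion theory \cite{lambert}, through local times and a Poisson limit. Third, the result is transferred to the whole population, with further theorems of \cite{ms22} used to exclude late maxima.

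The proof below quotes only \eqref{surv}, the many-to-one lemma, and the sine series for Brownian motion in an interval. Two observations make this possible. First, since the limit is a probability measure, it is enough to bound from below the probability that $Y_t$ lies in a small rectangle. We may therefore discard any inconvenient event and keep only a disjoint union, whose probability is exactly a first moment. Second, the same unknown factor appears in this first moment and in an upper bound for $q(x,t)$, so it cancels.

Several ingredients are borrowed. The idea that the all-time maximum is close to the maximum of a spine, by a union bound over the subtrees that leave it, is taken from \cite{ms23}. The bound \eqref{maxa} is proved as in Lemma 10 of that paper, with a martingale from \cite{hh07}. The approximation \eqref{kernel} appears in \cite[Lemma 5]{bbs13}. Replacing a curved barrier by a piecewise constant one is a classical device in small deviations \cite{mog}. Evaluating a small probability by a first moment, after controlling the subtrees along a spine, is in the spirit of A\"id\'ekon \cite{aidekon}.

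\subsection{The spine and staircase barriers}

\paragraph{The many-to-one lemma.}
Fix a time $S>0$. Under $\tP_x$, a distinguished line of descent, the \emph{spine}, follows a standard Brownian motion $B$ from $x$ during $[0,S]$. At the points of an independent Poisson process of rate $(m+1)\beta$, it splits into $k$ children with probability $kp_k/(m+1)$. A uniformly chosen child continues the spine. Every other child starts an independent copy of the original process, called a \emph{side tree}. At time $S$, the spine particle $\xi$ starts one more independent copy. The mean number of side trees born per unit time is $\kappa=\beta\sum_kk(k-1)p_k<\infty$.

If $F(u)\ge0$ is a measurable function of the whole process and of a particle $u\in N(S)$, then
\begin{equation}\label{mto}
\E_x\Big[\sum_{u\in N(S)}F(u)\Big]=\tE_x\Big[e^{x-B_S}F(\xi);\ \min_{s\le S}B_s>0\Big].
\end{equation}
For $F$ depending on the process up to time $S$, this is the formula in \cite[Section 4.1]{HR}, applied with the exponential martingale that removes the drift. The branching property at time $S$ gives the general case.

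\paragraph{Staircases.}
Fix $K>0$ and take $S=KT$. A \emph{staircase} on $[0,K]$ is a step function $g$ with real values $g_1,\dots,g_n$ on the intervals of a partition $0=w_0<\dots<w_n=K$. It does not depend on $t$. Put $s_i=w_iT$ and $f_i=L-g_ih$. Let $E_g$ be the set of continuous paths $b$ on $[0,S]$ such that
\[
0<b(s)<f_i\qquad\text{for all } s\in[s_{i-1},s_i] \text{ and } 1\le i\le n .
\]
Define
\begin{equation}\label{Phi}
\Phi(g)=\E_x\Big[\sum_{u\in N(S)}\1_{\{X_u\in E_g\}}\,q(X_u(S),t-S)\Big]=\tE_x\big[e^{x-B_S}q(B_S,t-S);\ B\in E_g\big].
\end{equation}
This is the expected number of particles at time $S$ that have stayed below the barrier and have a descendant alive at time $t$. The case $g=0$ is the flat barrier at height $L$. The next proposition is proved in section \ref{propsec}.

\begin{Prop}\label{prop}
For each fixed $K>0$, the following hold.
\begin{enumerate}
\item[(i)] For every staircase $g$ on $[0,K]$, we have $\Phi(g)/\Phi(0)\to\exp\big(-2\int_0^Kg(w)\,dw\big)$.
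\item[(ii)] We have $\limsup_{t\to\infty}q(x,t)/\Phi(0)\le e^{-K^2}$.
\end{enumerate}
\end{Prop}

\subsection{Sketch of the argument for Theorem \ref{main} based on first moments}

Brownian motion leaves $(0,f)$ at the exponential rate $\pi^2/(2f^2)$. Lowering $f$ from $L$ to $L-gh$ increases this rate by about $2g/T$, which explains part (i) of Proposition~\ref{prop}.

By \eqref{scale}, the curve $s\mapsto L_{t-s}$ corresponds to $g(w)=w$. A barrier slightly above this curve is unlikely to be reached, even compared with $q(x,t)$. For such a barrier, $q(x,t)$ is essentially at most $\Phi(g)$, which gives part (ii). Under a barrier slightly below the curve, a surviving particle is typically the only one, so $\Phi(g)$ is essentially a probability. Given survival, the barrier should thus be avoided with probability about $\exp(-2\int_0^K(g(w)-w)\,dw)$.

Taking $g\equiv r$ and $K=r$ gives the Rayleigh tail $e^{-r^2}$. To locate the maximum in time as well, we subtract the values of $\Phi$ at two staircases that differ in one step.

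\section{Proof of Proposition \ref{prop}}\label{propsec}

We need one estimate for Brownian motion and one for the branching process. Put $\sigma_f(z)=\sin(\pi z/f)\1_{\{0<z<f\}}$. Since $\sigma_f(z)=\sigma_1(z/f)$ and $\sigma_1$ is Lipschitz, for $f=L+O(h)$ and large $t$ we have
\begin{equation}\label{lip}
|\sigma_f(z)-\sigma_L(z)|\le Czh^{-3}\,\1_{\{z<2L\}}\le C/h\qquad\text{for all }z>0.
\end{equation}

\begin{Lemma}\label{stair}
Let $g$ be a staircase on $[0,K]$. Uniformly over measurable functions $\varphi\ge0$,
\[
\tE_x[\varphi(B_S);\ B\in E_g]=(1+o(1))\,\sigma_L(x)\exp\Big(-Kh-2\int_0^Kg(w)\,dw\Big)\,\frac2L\int_0^\infty\sigma_{f_n}(z)\varphi(z)\,dz .
\]
In particular, $\tP_x(B\in E_g)\le C\sigma_L(x)e^{-Kh}$ for large $t$.
\end{Lemma}

\begin{proof}
Brownian motion killed on leaving $(0,f)$ has transition density
\[
p^f_s(y,z)=\frac2f\sum_{k\ge1}e^{-k^2\pi^2s/(2f^2)}\sin\frac{k\pi y}f\,\sin\frac{k\pi z}f,\qquad y,z\in(0,f).
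\]
Because $|\sin k\theta|\le k|\sin\theta|$, the first term dominates uniformly in $y$ and $z$:
\begin{equation}\label{kernel}
p^f_s(y,z)=(1+o(1))\,\frac2f\,e^{-\pi^2s/(2f^2)}\sigma_f(y)\sigma_f(z)\qquad\text{as }s/f^2\to\infty .
\end{equation}
We apply the Markov property at $s_1,\dots,s_{n-1}$ and use \eqref{kernel} on each of the $n$ steps. By \eqref{scale}, the exponent on step $i$ is
\[
\frac{\pi^2(s_i-s_{i-1})}{2f_i^2}=\frac{(w_i-w_{i-1})\,h}{(1-g_i/h)^2}=(w_i-w_{i-1})(h+2g_i)+o(1),
\]
which tends to infinity. These exponents add up to $Kh+2\int_0^Kg+o(1)$. Integrating over the position at time $s_i$, for $1\le i<n$, gives the factor $(2/f_i)\int\sigma_{f_i}\sigma_{f_{i+1}}$, which tends to $1$ by \eqref{lip}. The last step leaves $(2/f_n)\int\sigma_{f_n}\varphi$, and $f_n/L\to1$. The first step leaves $\sigma_{f_1}(x)$. Since $\sigma_L(x)\ge2x(L-x)/h^4$, the first inequality in \eqref{lip} gives
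\[
\Big|\frac{\sigma_{f_1}(x)}{\sigma_L(x)}-1\Big|\le\frac{Ch}{L-x}\to0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{maxineq}
For $0<z\le y$,
\begin{align}
\P_z(\mathfrak M\ge y)&\le (z/y)\,e^{z-y},\label{maxa}\\
\P_z\Big(M(s)\ge y-\frac{s}{2y^2}\text{ for some }s\ge0\Big)&\le2e^{z-y}.\label{maxb}
\end{align}
\end{Lemma}

\begin{proof}
Suppose $\psi(z,s)$ is smooth, is nonnegative for $0\le z\le y$, and solves $\partial_s\psi+\frac12\partial_z^2\psi=0$. Then $e^z\psi$ is annihilated by $\partial_s+\frac12\partial_z^2-\partial_z+\beta m$, because $\beta m=1/2$. Absorption only removes nonnegative terms from
\[
W(s)=\sum_{u\in N(s)}e^{X_u(s)}\psi(X_u(s),s).
\]
Hence $W$, stopped when $M$ first reaches $y$, is a nonnegative supermartingale.

For \eqref{maxa}, take $\psi(z,s)=z$. Then $W(0)=ze^z$, and $W\ge ye^y$ when $M$ first reaches $y$. For \eqref{maxb}, take $\psi(z,s)=e^{s/(2y^2)}\cos(z/y)$. Then $W(0)\le e^z$, and $W\ge e^y\cos1\ge e^y/2$ at the first time $s$ with $M(s)\ge y-s/(2y^2)$. Both bounds follow by optional stopping.
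\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
(i) Let $\varphi(z)=e^{-z}q(z,t-S)$ and $L'=L_{t-S}=L-Kh+O(1)$. By \eqref{up} and \eqref{surv}, we have $\varphi\le CLe^{-L'}$ everywhere and $\varphi\ge C^{-1}Le^{-L'}$ on $[L/4,L/2]$. With \eqref{lip}, this gives
\[
\int\sigma_L\varphi\ge C^{-1}L^2e^{-L'},\qquad\int|\sigma_{f_n}-\sigma_L|\,\varphi\le Ch^{-1}L^2e^{-L'} .
\]
So $\int\sigma_{f_n}\varphi\big/\int\sigma_L\varphi\to1$. Now apply Lemma \ref{stair} to \eqref{Phi}, once for $g$ and once for $0$, and divide.

(ii) Fix $n$ and put $\eps=K/n$. Let $g$ be the staircase with $w_i=i\eps$ and $g_i=(i-2)\eps$. Let $H_i$ be the event that $i$ is the smallest index for which $M$ reaches $[f_i,\infty)$ during $[s_{i-1},s_i]$. If no $H_i$ occurs, then $X_u\in E_g$ for all $u\in N(S)$. Therefore
\begin{equation}\label{split}
q(x,t)\le\Phi(g)+\sum_{i=1}^n\P_x(H_i).
\end{equation}
Since $f_1=L+\eps h$, \eqref{maxa} gives $\P_x(H_1)\le\min(x,1)e^{x-L-\eps h}$. This is $o(q(x,t))$ by \eqref{low}.

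Now let $i\ge2$, and let $g'$ be the restriction of $g$ to $[0,w_{i-1}]$. On $H_i$, some $u\in N(s_{i-1})$ with $X_u\in E_{g'}$ starts a tree that reaches $[f_i,\infty)$. A tree started from $z$ does so with probability at most $e^{z-f_i}$. This follows from \eqref{maxa} if $z\le f_i$ and is trivial otherwise. Using \eqref{mto} and Lemma \ref{stair} at time $s_{i-1}$, we get
\[
\P_x(H_i)\le e^{x-f_i}\,\tP_x(B\in E_{g'})\le C\sigma_L(x)\,e^{x-f_i-w_{i-1}h}=C\sigma_L(x)\,e^{x-L-\eps h}.
\]
This is $o(q(x,t))$ by \eqref{surv}. Hence \eqref{split} gives $q(x,t)\le(1+o(1))\Phi(g)$. Since $2\int_0^Kg=K^2(1-3/n)$, part (i) shows that $\limsup q(x,t)/\Phi(0)\le e^{-K^2(1-3/n)}$. Let $n\to\infty$.
\end{proof}

\section{The all-time maximum}\label{maxsec}

We now prove the lower bound for rectangles and deduce Theorem \ref{main} from it. Recall $Y_t$ and $V$ from Remark \ref{scales}.

\begin{Lemma}\label{box}
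Let $0<w_1<w_2<r_1<r_2$, and let $O\subset\R^2$ be an open set containing the rectangle $Q=[r_1,r_2]\times[w_1,w_2]$. Then
\[
\liminf_{t\to\infty}\P_x(Y_t\in O\mid\zeta>t)\ge2e^{-r_2^2}(r_2-r_1)(w_2-w_1).
\]
\end{Lemma}

\begin{proof}
Fix $0<\delta<r_1-w_2$. Put $K=r_2+\delta$, $S=KT$, $J=[w_1T,w_2T]$ and $y_j=L-r_jh$. For $j=1,2$, let $g^{(j)}$ be the staircase on the partition $0<w_1<w_2<K$ with values $K+\delta$, $r_j$, $K+\delta$. Then $E_{g^{(2)}}\subset E_{g^{(1)}}$, and we let $D=E_{g^{(1)}}\setminus E_{g^{(2)}}$. Every path $b\in D$ satisfies
\begin{equation}\label{D1}
y_2\le\max_{s\in J}b(s)<y_1,\qquad b(s)<y_2-2\delta h\quad\text{for }s\in[0,S]\setminus J .
\end{equation}
Moreover $g^{(1)}(w)\ge w+\delta$ on $[0,K]$, so by \eqref{scale},
\begin{equation}\label{D2}
b(s)\le L_{t-s}-\delta h+C\qquad\text{for }s\in[0,S].
\end{equation}

Let $a=\sqrt h$. The side trees of a particle $u\in N(S)$ are the trees started by the siblings of $u$ and of its ancestors. Call a side tree born at time $s$ and position $z$ \emph{tame} if it is extinct at time $t$ and, for every $s'\ge0$, its particles at time $s+s'$ lie strictly below $z+a-s'/(2L^2)$. Call $u\in N(S)$ \emph{good} if
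\begin{enumerate}
\item[(a)] $X_u\in D$;
\item[(b)] all side trees of $u$ are tame;
\item[(c)] the tree started by $u$ at time $S$ is alive at time $t$ and never reaches $y_2$.
\end{enumerate}
Let $G$ be the event that a good particle exists.

\medskip
\underline{Step 1.} \emph{For large $t$, on $G$ we have $\zeta>t$ and $Y_t\in O$.}
Let $u$ be good. The whole process consists of the path $X_u$, the side trees of $u$, and the tree in (c). So $\zeta>t$ and, by \eqref{D1}, $y_2\le\mathfrak M\le y_1+a$. The maximum is not attained in the tree in (c). If it is attained on $X_u$, then $\mathfrak m\in J$. Otherwise it is attained at time $\mathfrak m=s+s'$ in a side tree born at time $s$ and position $z=X_u(s)$. In that case,
\[
z+a-\frac{s'}{2L^2}>\mathfrak M\ge\max(z,y_2).
\]
This gives $s'<2aL^2$ and $z>y_2-a$. As $a<2\delta h$ for large $t$, the latter forces $s\in J$ by \eqref{D1}. Since $a/h\to0$ and $2aL^2/T=\pi^2a/h\to0$, the distance from $Y_t$ to $Q$ is bounded on $G$ by a deterministic quantity tending to $0$.

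\medskip
\underline{Step 2.} \emph{There is at most one good particle.}
If $u$ is good, every other particle of $N(S)$ belongs to a tame side tree of $u$. It therefore has no descendant at time $t$, and so fails (c). Thus $\1_G$ equals the number of good particles, and \eqref{mto} gives
\begin{equation}\label{exact}
\P_x(G)=\tE_x\big[e^{x-B_S};\ B\in D,\ \xi\text{ satisfies (b) and (c)}\big].
\end{equation}

\medskip
\underline{Step 3.} \emph{We estimate the right-hand side of \eqref{exact}.}
Condition on a path $B\in D$. Properties (b) and (c) are then independent, and the bounds below are uniform in $B$.

A side tree born at time $s$ is alive at time $t$ with probability $q(B_s,t-s)\le CLe^{-\delta h}$, by \eqref{up} and \eqref{D2}. It violates the other condition for being tame with probability at most $2e^{-a}$, by \eqref{maxb} with $y=B_s+a\le L$. There are $\kappa S$ side trees on average. So (b) fails with probability at most
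\[
\kappa S\big(CLe^{-\delta h}+2e^{-\sqrt h}\big),
\]
which tends to $0$ because $L=h^2$ and $S=O(h^5)$.

For (c), put $z=B_S$. By \eqref{scale}, $L_{t-S}=y_2-\delta h+O(1)$, and by \eqref{D2}, $z\le L_{t-S}-A$ for large $t$. Hence \eqref{maxa} and \eqref{low} give
\[
\P_z(\mathfrak M\ge y_2)\le\min(z,1)\,e^{z-y_2}\le Ce^{-\delta h}q(z,t-S).
\]
So (c) holds with probability at least $(1-Ce^{-\delta h})\,q(B_S,t-S)$. Inserting both estimates in \eqref{exact} and recalling \eqref{Phi}, we obtain
\begin{equation}\label{diff}
\P_x(G)\ge(1-o(1))\big(\Phi(g^{(1)})-\Phi(g^{(2)})\big).
\end{equation}

\medskip
\underline{Step 4.} \emph{We divide by $q(x,t)$.}
With $\Delta=w_2-w_1$, we have $\int_0^Kg^{(j)}=r_j\Delta+(K+\delta)(K-\Delta)$. Step 1, \eqref{diff} and the two parts of Proposition \ref{prop} now give
\[
\liminf_{t\to\infty}\P_x(Y_t\in O\mid\zeta>t)\ge e^{K^2-2(K+\delta)(K-\Delta)}\big(e^{-2r_1\Delta}-e^{-2r_2\Delta}\big).
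\]
As $\delta\to0$, we have $K\to r_2$, and the right-hand side tends to
\[
e^{-r_2^2}\big(e^{2(r_2-r_1)\Delta}-1\big)\ge2e^{-r_2^2}(r_2-r_1)\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $O\subset\R^2$ be open. Let $Q_1,\dots,Q_k$ be pairwise disjoint compact rectangles in $O\cap V$, with sides parallel to the axes. They have pairwise disjoint open neighborhoods in $O$. Applying Lemma \ref{box} to each of them and adding, we get
\[
\liminf_{t\to\infty}\P_x(Y_t\in O\mid\zeta>t)\ge\sum_{j=1}^k\operatorname{area}(Q_j)\min_{(r,w)\in Q_j}2e^{-r^2}.
\]
The set $O\cap V$ is open and $2e^{-r^2}$ is continuous. So the supremum of these lower Riemann sums is $\iint_{O\cap V}2e^{-r^2}\,dr\,dw$, which is the probability that $(R,UR)\in O$. By the portmanteau theorem, $Y_t\Rightarrow(R,UR)$ under $\P_x(\,\cdot\mid\zeta>t)$. By Remark \ref{scales}, this is the statement of the theorem.
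\end{proof}

\end{document}
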